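\documentclass[11pt, a4paper]{amsart}
\usepackage[hmargin=3cm, vmargin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QH}{\widetilde{\mathrm{QH}}}
\newcommand{\Hb}{H_{\mathrm{b}}}
\newcommand{\Hcb}{H_{\mathrm{cb}}}
\newcommand{\hX}{\widehat X}
\newcommand{\hS}{\widehat \Sigma}
\newcommand{\hd}{\hat d}
\newcommand{\bd}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pc}{Pc}
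\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Env}{Env}

\begin{document}
\title[Bounded cohomology of groups acting on buildings]{Quasi-morphisms and bounded cohomology of arbitrary actions on non-affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $G$ act, with no invariant proper residue, on a building of finite rank whose type is irreducible, non-spherical and non-affine. We prove that either $G$ fixes a point at infinity, or $G$ has a Cartan decomposition of rank one and its orbits are quasi-isometric to a tree, or $G$ contains free subgroups from which every quasi-morphism and every bounded cocycle of degree at least two extends. This removes the transitivity hypotheses from a theorem of Caprace and Fujiwara, determines exactly which of these actions give rise to non-trivial quasi-morphisms, and produces bounded cohomology in all degrees $n \geq 2$. An appendix contains a general criterion for extending bounded cocycles from a subgroup.
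\end{abstract}
\maketitle

\section{Introduction}

A real function $\varphi$ on a group $G$ is a \textbf{quasi-morphism} if $\varphi(gh)-\varphi(g)-\varphi(h)$ is bounded, and is \textbf{homogeneous} if moreover $\varphi(g^n)=n\varphi(g)$ for all $g \in G$ and $n\in\ZZ$. The space $\QH(G)$ of quasi-morphisms modulo bounded functions and homomorphisms embeds in the second of the real bounded cohomology spaces $\Hb^n(G)$. For a non-abelian free group, $\QH$ and $\Hb^3$ are infinite-dimensional \cite{Brooks}, \cite{Soma}, and it was shown recently that for every $n\geq 2$ some free group of finite rank has $\Hb^n\neq 0$ \cite[Theorem~B]{Johnson}. Classes of all degrees can be carried from free groups to acylindrically hyperbolic groups \cite{FPS}. Groups acting on buildings are often not of that kind: many of them are simple.

Caprace and Fujiwara \cite[Theorem~1.1]{CF} proved that $\QH(G)$ is infinite-dimensional when $G$ acts on a building of irreducible, non-spherical, non-affine type, provided that the action is Weyl-transitive or that the stabilizer of some apartment is cocompact on it. We treat all actions and all degrees. An action with an invariant proper residue can be restricted to that residue, so we exclude this case.

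We identify a building $X$ with its CAT(0) realization. A subset $K\subset G$ is \textbf{bounded} if $K.p$ is bounded for $p\in X$, and a quasi-morphism is \textbf{tame} if it is bounded on every bounded subset. The tame quasi-morphisms are those that the action can detect. A hyperbolic isometry is \textbf{contracting} if the balls disjoint from one of its axes have uniformly bounded projections to that axis.

\begin{thm}\label{thm:main}
Let $X$ be a building whose type $(W,S)$ is irreducible, non-spherical and non-affine, with $S$ finite. Let $G$ be any group which acts on $X$ by automorphisms and stabilizes no proper residue. Then exactly one of the following holds.
\begin{enumerate}
\item $G$ fixes a point of $\bd X$.
\item There are a contracting element $a\in G$ and a bounded subset $K\subset G$ such that $G=\bigcup_{n\geq 0}Ka^nK$.
\item For every $r\geq 2$ there is a free subgroup $F<G$ of rank $r$ such that every homogeneous quasi-morphism of $F$ extends to a tame homogeneous quasi-morphism of $G$, and every bounded cocycle of degree $n\geq 2$ on $F$ extends to a bounded cocycle on $G$.
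\end{enumerate}
In cases (1) and (2), every tame homogeneous quasi-morphism is a homomorphism. In case (2), the orbits of $G$ are quasi-isometric to a tree. In case (3), the spaces $\QH(G)$ and $\Hb^n(G)$, for all $n\geq 2$, are infinite-dimensional.
\end{thm}

\begin{remark}\
\renewcommand{\theenumi}{\alph{enumi}}
\begin{enumerate}
\item We assume neither local finiteness of $X$ nor any discreteness or countability of $G$. The preprint \cite{Johnson} is used only to know that free groups have classes of degree $n\geq 4$ to be extended.

\item Conjecture~1.6 of \cite{CF} predicts that $G$ contains a contracting element unless (1) holds. We prove this as an intermediate step (Corollary~\ref{cor:conj}). It does not suffice to produce quasi-morphisms, because case (2) occurs. For example, let $W$ be the free product of three groups $\langle s\rangle,\langle t\rangle,\langle u\rangle$ of order two. Take as chambers the half-edges of the Bruhat--Tits tree of $G=\mathrm{SL}_2(\mathbf Q_p)$. Let the two halves of an edge form a $t$-panel, let the half-edges at a vertex form an $s$-panel or a $u$-panel according to its type, and supply the missing panels by attaching thin branches. On the resulting building, $G$ stabilizes no proper residue and fixes no point at infinity. Yet $\QH(G)=0$, as $G$ is uniformly perfect.

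\item In cases (1) and (2) nothing can be said about quasi-morphisms that are not tame, since $G$ may be replaced by $G\times H$ with $H$ acting trivially. We do not know whether, in case (2), the group $G$ always acts on a genuine tree equivariantly quasi-isometric to its orbits. It does when $X$ is locally finite.
\end{enumerate}
\end{remark}

The first two cases concern very small subsets of $X$, and a weak largeness assumption rules them out.

\begin{cor}\label{cor:large}
Let $X$ be as in Theorem~\ref{thm:main} and let $G$ act on $X$. Suppose that every element of $W$ is the Weyl distance between two chambers lying in a fixed bounded neighbourhood of a $G$-orbit. Then assertion (3) holds.
\end{cor}

This covers every action with finitely many orbits of chambers, as well as both hypotheses of \cite[Theorem~1.1]{CF}. In particular the Kac--Moody groups of \cite[Corollary~1.3]{CF}, among which are infinitely many finitely presented simple groups, have infinite-dimensional bounded cohomology in every degree $n\geq 2$. For locally compact groups and continuous bounded cohomology, the alternative is sharp in each degree.

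\begin{cor}\label{cor:lc}
Let $X$ be as in Theorem~\ref{thm:main} and locally finite. Let $G<\Aut(X)$ be a closed subgroup which stabilizes no proper residue and fixes no point of $\bd X$. Then either $\Hcb^n(G)$ is infinite-dimensional for all $n\geq 2$, or $G$ acts properly on a locally finite tree, doubly transitively on its ends, and $\Hcb^n(G)=0$ for all $n\geq 1$.
\end{cor}

For buildings of unrestricted type, we apply Theorem~\ref{thm:main} to the irreducible factors of an invariant residue of least rank, and obtain a rigidity statement.

\begin{cor}
Let $G$ be a group for which $\QH(G)$, or $\Hb^n(G)$ for some $n\geq 2$, is finite-dimensional. Then every action of $G$ on a building of finite rank stabilizes a residue each of whose irreducible factors is spherical, is affine, or carries an action as in (1) or (2).\qed
\end{cor}

For actions on trees, a trichotomy of this kind in degree two is due to Iozzi, Pagliantini and Sisto \cite{IPS}. Contracting elements were found in groups acting on cube complexes, hence on right-angled buildings, by Caprace and Sageev \cite{CS}. Caprace and Hume \cite{CHume} gave a criterion for a group acting on a building to be acylindrically hyperbolic, in which case \cite{FPS} applies.

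Our proof uses the graph obtained from $X$ by coning off the proper residues. For $X$ thin, its hyperbolicity is a theorem of Cashen, Chu and Tao \cite{CCT1}, \cite[Lemma~3.2]{CCT2}. We find loxodromic elements by means of a stationary measure, a strategy used for mapping class groups by Kaimanovich and Masur \cite{KM} and for $\mathrm{Out}(F_n)$ by Horbez \cite{Horbez}. Given two such elements which are inequivalent, the method of Bestvina and Fujiwara \cite{BF} yields quasi-morphisms. Higher degrees require exact information where that method needs only coarse information. The main point of this paper is that buildings supply it: suitable axes which run close to each other for a long time actually coincide (Lemma~\ref{lem:central}). This allows us to read a word along the convex hull of two chambers, in the spirit of Brooks' counting functions \cite{Brooks}, and to extend cocycles by the method of acyclic models.

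Section~\ref{sec:prel} collects known facts. Section~\ref{sec:cox} concerns walls in Coxeter groups, and Section~\ref{sec:lox} concerns loxodromic automorphisms of buildings. The results stated above are proved in Section~\ref{sec:proof}, using the extension criterion of the appendix.

\section{Hulls, coned-off graphs and boundaries}\label{sec:prel}

From now on, $(W,S)$ and $X$ are as in Theorem~\ref{thm:main}. Automorphisms preserve the Weyl distance $\delta$. The Davis realization of $X$ is a complete, finite-dimensional CAT(0) space \cite{Davis}, with metric $d$; the words \emph{segment}, \emph{ray} and \emph{line} refer to $d$. We use the complete system of apartments. Each apartment $A$ is a copy of the Davis complex $\Sigma$, and we write $W_A\cong W$ for its automorphism group. Half-spaces are closed. Two walls \textbf{cross} if the four intersections of their half-spaces all contain chambers. A \textbf{chain} is a sequence of walls bounding strictly nested half-spaces. We identify a wall with its reflection.

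The \textbf{hull} $\Hull(x,y)$ of two chambers is the union of the chambers on minimal galleries from $x$ to $y$. We need the following standard facts; see \cite[Chapters 3--5]{AB}.
\begin{itemize}
\item[(B1)] $\Hull(x,y)$ lies in every apartment containing $x$ and $y$, and is there the intersection of the half-spaces containing both. It is compact and convex, and contains the hull of any two of its chambers. If it meets an apartment $A$, it does so in an intersection of half-spaces of $A$.
\item[(B2)] Between two apartments there is an isomorphism fixing their intersection. Hence, if $g\in\Aut(X)$ and $Y\cup gY\subset A$, some element of $W_A$ agrees with $g$ on $Y$.
\item[(B3)] Every infinite minimal gallery lies in an apartment, and so does every line \cite[Theorem~E]{CH}. Every automorphism is elliptic or hyperbolic \cite[II.6.6]{BH}.
\item[(B4)] A segment of $\Sigma$ meeting a wall in two points is contained in it (see \cite[\S2.4]{CM}). There is a bound $N_0$ on the size of a family of pairwise crossing walls \cite{NR}. By Dilworth's theorem, any set of walls separating two given chambers is a union of at most $N_0$ chains.
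\end{itemize}

Let $\hX$ be the graph whose vertices are the chambers, two of them being adjacent if they lie in a common proper residue. Its metric is denoted by $\hd$, and the word \emph{geodesic} refers to $\hd$. A point of $X$, or a wall, segment or line, is regarded in $\hX$ as the set of chambers that meet it; for a point this set has diameter at most one. The expression \textbf{passes within $C$ of} always refers to $\hd$. The retraction onto an apartment $A$ centred at a chamber $c$ maps residues into residues of the same type. It is therefore $1$-Lipschitz for $\hd$. It follows that $\widehat A$ is isometrically embedded in $\hX$, that $\hd(x,y)$ depends only on $\delta(x,y)$, and that the retraction preserves $\hd$-distances from $c$.

We shall use two results on finite-dimensional CAT(0) spaces. The first is due to Caprace and Lytchak \cite[Theorem~1.1]{CL}; see also \cite[\S2.1]{BDL}.

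\begin{thm}\label{thm:CL}
If a group of isometries of $X$ preserves a filtering family of non-empty closed convex subsets with empty intersection, then it fixes a point of $\bd X$.\qed
\end{thm}

\begin{thm}\label{thm:BDL}
Suppose that $X$ is separable. Let $H$ be a countable group acting on $X$ without a fixed point, and let $\nu$ be a symmetric probability measure on $H$ with full support. Then $\bd X$ carries a $\nu$-stationary Borel probability measure.
\end{thm}

\begin{proof}
If $H$ preserves a flat, take the invariant measure on its boundary sphere. Otherwise Bader, Duchesne and L\'ecureux \cite[Theorem~1.1]{BDL} provide a measurable equivariant map from the Poisson boundary of $(H,\nu)$ to $\bd X$.
\end{proof}

Let now $G$ act on a Gromov hyperbolic graph, with unbounded orbits and no fixed point at infinity. Then $G$ contains a loxodromic element. Either $G$ preserves its pair of fixed points, or $G$ contains two \textbf{independent} loxodromic elements, that is, two without a common fixed point. In the latter case, the pairs of fixed points of loxodromic elements are dense among pairs of limit points. For these facts see \cite[Chapters~6 and~7]{DSU}.

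Two loxodromic elements are \textbf{equivalent}, written $g\sim h$, if elements of $G$ carry arbitrarily long pieces of a quasi-axis of $g$ into a fixed neighbourhood of a quasi-axis of $h$, respecting orientations. The following is \cite[Proposition~2]{BF}.

\begin{prop}\label{prop:BF}
If $G$ contains two independent inequivalent loxodromic elements, then it contains loxodromic elements $f_1,f_2,\dots$ such that $f_i\not\sim f_i\inv$ for all $i$, and $f_i\not\sim f_j^{\pm1}$ for $i\neq j$.\qed
\end{prop}

\section{Long walls in Coxeter groups}\label{sec:cox}

In this section we work in $\Sigma$. We write $\Pc$ for the parabolic closure.

\subsection{Walls crossing a chain}

For $I\subset S$, let $I^\perp$ be the set of elements of $S\setminus I$ commuting with $I$. Suppose that $I$ has no spherical component. By \cite[Proposition~5.5]{Deodhar} (see also \cite[\S3.1]{Krammer}), the group $W_I$ is conjugate to no other standard parabolic subgroup, and its normalizer is $W_{I\cup I^\perp}$. As $W$ is irreducible, this normalizer is proper when $\emptyset\neq I\neq S$.

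The parabolic closure $P$ of a chain of at least two walls is irreducible and infinite. We let $P^*$ be its normalizer if $P\neq W$, and put $P^*=1$ if $P=W$. In both cases $P^*$ is a proper parabolic subgroup.

The Grid Lemma of Caprace and Przytycki \cite[Lemma~2.8]{CM} provides a constant $N$ with the following property. Let $\cA,\cB$ be chains of at least $2N+2$ walls, each wall of $\cA$ crossing each wall of $\cB$, and let $\cB'$ be obtained from $\cB$ by deleting $N$ walls at each end. Then either $\Pc(\cA)=\Pc(\cB)$ is affine, or $\Pc(\cA\cup\cB')=\Pc(\cA)\times\Pc(\cB')$. In both cases $P=\Pc(\cA)$ is proper and $\cB'\subset P^*$. Putting $N_1=(2N+2)N_0$ and using (B4), we get:

\begin{lem}\label{lem:grid}
Let $\cA$ be a chain of at least $N_1$ walls and let $P=\Pc(\cA)$. Among the walls which separate two given chambers and cross every wall of $\cA$, at most $N_1$ lie outside $P^*$.\qed
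\end{lem}

\begin{lem}\label{lem:share}
There is a constant $k$ with the following property. Let $\sigma$ and $\gamma$ be minimal galleries, with $\sigma$ of length $l$. If at least $k$ walls are crossed by both, then $\gamma$ passes within $2l+k$ of the first chamber $x$ of $\sigma$.
\end{lem}

\begin{proof}
For $k$ large, the common walls include a chain of $2^{|S|}N_1+1$ walls. Its two halves share the middle wall. If one half has a smaller parabolic closure than the whole, replace the chain by that half. The rank drops each time, so we end with a chain whose halves $\cA^-,\cA^+$ have at least $N_1$ walls each and the same parabolic closure $P$.

Let $v,v'$ be the consecutive chambers of $\gamma$ separated by the middle wall. Let $m$ be a wall which separates $x$ from $v$ and is not crossed by $\sigma$. Since $\gamma$ crosses $m$ at most once, the part of $\gamma$ up to $v'$ or the part from $v$ onwards lies on the side of $m$ opposite to $\sigma$. That part crosses every wall of $\cA^-$ or every wall of $\cA^+$, and so does $\sigma$. Hence $m$ crosses every wall of $\cA^-$ or every wall of $\cA^+$. By Lemma~\ref{lem:grid}, all but $l+2N_1$ of the walls separating $x$ from $v$ belong to $P^*$.

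If all the walls crossed by a gallery of type $s_1\cdots s_j$ belong to $P^*$, then $P^*$ contains a conjugate of $\langle s_1,\dots,s_j\rangle$, so the gallery lies in a proper residue. Therefore $\hd(x,v)\leq 2(l+2N_1)+1$.
\end{proof}

\subsection{Hyperbolicity}

The first assertion below is due to Cashen, Chu and Tao. We include a proof because we also need the second.

\begin{prop}\label{prop:hypS}
The graph $\hS$ is hyperbolic, and $\Hull(x,y)$ is at uniformly bounded Hausdorff distance from every geodesic joining $x$ to $y$.
\end{prop}

\begin{proof}
By the criterion of \cite[Proposition~3.1]{Bowditch}, it suffices to check two things: the hull of two adjacent vertices is uniformly bounded, and each chamber $u$ of $\Hull(x,y)$ is uniformly close to $\Hull(x,z)\cup\Hull(z,y)$ for every $z$. The first holds because residues are convex. For the second, we may assume that $u$ lies on a subgallery $\sigma$ of length $2k$ of a minimal gallery from $x$ to $y$, since otherwise $u$ is close to $x$. At least $k$ of the walls crossed by $\sigma$ separate $x$ from $z$, or at least $k$ separate $z$ from $y$. Now apply Lemma~\ref{lem:share}.
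\end{proof}

Minimal galleries and segments are connected subsets of hulls, so they too are uniformly Hausdorff close to geodesics. Since walls are convex, there is a constant $C_0$ with the following two properties, which we use freely.
\begin{itemize}
\item A wall separating two chambers at $\hd$-distance at most $C$ passes within $C+C_0$ of them.
\item A wall or a hull passing within $C$ of two vertices of a geodesic passes within $C_0$ of each vertex between them at distance at least $C+C_0$ from both.
\end{itemize}

\begin{lem}\label{lem:ray}
An infinite minimal gallery $(c_n)$ which is bounded in $\hS$ stays at bounded gallery distance from a proper residue.
\end{lem}

\begin{proof}
Each $\delta(c_0,c_n)$ is a product of a bounded number of elements of proper standard parabolic subgroups. By the deletion condition, we may take this product to be reduced. Along a subsequence, the first few factors are constant and the next one has unbounded length in a fixed $W_J$. Hence the gallery crosses infinitely many walls of one proper parabolic subgroup, among them an infinite chain. Discarding an initial part, we may assume that all tails of this chain have the same parabolic closure $P\neq W$.

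Let $\cR$ be a residue with stabilizer $P^*$. Consider a wall $m$ separating $c_n$ from $\proj_\cR(c_n)$. It has all of $\cR$ on one side, so $m\notin P^*$. Unless $m$ separates $c_0$ from $\cR$, it separates every $c_j$ with $j\geq n$ from $\cR$, and so crosses a tail of the chain. By Lemma~\ref{lem:grid}, the gallery distance from $c_n$ to $\cR$ exceeds that from $c_0$ to $\cR$ by at most $N_1$.
\end{proof}

\subsection{Walls running along a geodesic}

\begin{lem}\label{lem:long}
For every $C$ there is $M$ such that, if $\hd(u,v)\geq M$, the walls passing within $C$ of both $u$ and $v$ generate a finite group. In particular there are at most $N_0$ of them.
\end{lem}

\begin{proof}
Suppose first that these walls include a chain $\cA$ of $N_1$ walls. We bound $\hd(u,v)$ in terms of $C$. Choose chambers near $u$ on the outer sides of the two extreme walls of $\cA$, and join them by a minimal gallery $\gamma_u$. It crosses all of $\cA$ and stays at bounded distance from $u$. Define $\gamma_v$ likewise, and let $\gamma$ be a minimal gallery from a chamber of $\gamma_u$ to one of $\gamma_v$. Let $\cR$ be a residue with stabilizer $P^*$, where $P=\Pc(\cA)$.

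Consider a subgallery $\sigma$ of $\gamma$ of length $3k+N_1$. A wall crossed by $\sigma$ but by neither $\gamma_u$ nor $\gamma_v$ separates $\gamma_u$ from $\gamma_v$, and hence crosses all of $\cA$. By Lemma~\ref{lem:grid}, there are $k$ walls of $\sigma$ which are all crossed by $\gamma_u$, or are all crossed by $\gamma_v$, or all belong to $P^*$. In the last case they separate the projections to $\cR$ of the ends of $\sigma$. By Lemma~\ref{lem:share}, $\sigma$ is uniformly close to $\gamma_u$, $\gamma_v$ or $\cR$. Thus the connected set $\gamma$ is covered by three sets of bounded $\hd$-diameter, and $\hd(u,v)$ is bounded.

In general, let $T$ be the set of walls in the statement, and let $T_i$ be the set of their images under products of at most $i$ elements of $T$. If $|T_{N_0}|\leq N_0$, then $T_i=T_{i+1}$ for some $i$. The group $\langle T\rangle$ is then generated by a finite conjugation-invariant set of involutions, so it is finite. Otherwise two walls of $T_{N_0}$ do not cross. The infinite dihedral group which they generate provides a chain of $N_1$ walls in $T_j$, with $j$ uniformly bounded. Each element of $T$ moves $u$ and $v$ by at most $2C+1$, so these walls pass within a bounded distance of $u$ and $v$. The first part now bounds $\hd(u,v)$.
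\end{proof}

\begin{lem}\label{lem:fix}
A finite group $V<W$ generated by walls passing within $C_0$ of a chamber $u$ fixes a point at uniformly bounded $\hd$-distance from $u$.
\end{lem}

\begin{proof}
The order of $V$ is uniformly bounded, and hence so is the $\hd$-diameter of $Vu$. The intersection of the half-spaces containing $Vu$ is a convex invariant union of chambers, so one of its chambers $c$ contains a fixed point. Each wall separating $u$ from $c$ separates $u$ from some element of $Vu$. If the gallery distance from $u$ to $c$ exceeds $k|V|$, then among the last $k|V|$ walls of a minimal gallery from $u$ to $c$, at least $k$ separate $u$ from one and the same $u'\in Vu$. By Lemma~\ref{lem:share}, $c$ is close to $\Hull(u,u')$, and hence to $u$.
\end{proof}

\section{Loxodromic automorphisms of buildings}\label{sec:lox}

\subsection{The coned-off building}

\begin{prop}\label{prop:hypX}
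The graph $\hX$ is hyperbolic.
\end{prop}

\begin{proof}
Join two chambers $x,y$ by a geodesic lying in an apartment $A$, and let $u$ be one of its vertices. Let $\gamma$ be a path of length $n$ in $\hX$ between two vertices of this geodesic on either side of $u$. The retraction onto $A$ centred at $u$ takes $\gamma$ to a path of length at most $n$ at the same distance from $u$. By Proposition~\ref{prop:hypS} and \cite[III.H.1.6]{BH}, we have $\hd(u,\gamma)\leq \delta_0\log_2n+1$ for a uniform constant $\delta_0$.

The proof of the stability of quasi-geodesics in \cite[III.H.1.7]{BH} uses hyperbolicity only through this inequality. Hence all $(3,0)$-quasi-geodesic paths from $x$ to $y$ are uniformly Hausdorff close to our geodesic, and so to one another. Now consider a geodesic triangle $xyz$, and let $z'$ be a point of the side $xy$ nearest to $z$. The broken paths $xz'z$ and $yz'z$ are $(3,0)$-quasi-geodesics. So the side $xy$ is uniformly close to the union of the other two.
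\end{proof}

Proposition~\ref{prop:hypS} and its consequences therefore hold in $X$, after enlarging $C_0$. In particular, an automorphism $g$ is loxodromic on $\hX$ as soon as $\langle g\rangle$ has unbounded orbits there. Indeed, $g$ then has an axis in $X$, along which $\hd$ is unbounded and additive up to a bounded error.

Call $\eta\in\bd X$ \textbf{filling} if the rays representing it are unbounded in $\hX$. These rays then converge to a point $\hat\eta\in\bd\hX$. \emph{A point which is not filling lies in the boundary of a proper residue.} To see this, let $\rho$ be a ray, let $c_0$ be a chamber containing $\rho(0)$, and let $c_n$ be the projection of $c_0$ to the residue of chambers containing $\rho(n)$. In an apartment containing $c_0$ and $\rho(n)$, the walls separating $c_0$ from $c_i$, for $i\leq n$, are those having $\rho(i)$ strictly on the side opposite to $c_0$. These sets increase with $i$. So the $c_n$ lie on an infinite minimal gallery, and we conclude by (B3) and Lemma~\ref{lem:ray}.

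\subsection{Points common to many hulls}

The next lemma turns proximity in $\hX$ into incidence in $X$.

\begin{lem}\label{lem:trap}
For every $C$ there is $C'$ with the following property. Let $u,v$ be points of an apartment $A$ and let $\sigma$ be a non-degenerate subsegment of $[u,v]$. Suppose that every wall of $A$ which passes within $C'$ of $\sigma$, and within $C'$ of $u$ or of $v$, contains $[u,v]$. Then every hull passing within $C$ of $u$ and of $v$ contains $\sigma$.
\end{lem}

\begin{proof}
It suffices to treat $\Hull(x,y)$ with $x$ within $C$ of $u$ and $y$ within $C$ of $v$. By (B4), all but finitely many points $p\in\sigma$ lie only on walls containing $[u,v]$. As hulls are closed, it is enough to show that such a point $p$ belongs to $\Hull(x,y)$.

Identify $A$ with $\Sigma$ so that the chamber $1$ contains $p$. Let $\cR$ be the residue of $X$ formed by the chambers containing $p$, and let $J$ be its type. The group $W_J$ fixes $u$ and $v$. Put
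\[
c=\proj_\cR(x),\qquad \bar x=\delta(c,x),\qquad \bar y=\delta(c,y).
\]
Viewed as chambers of $A$, the elements $\bar x$ and $\bar y$ are $W_J$-translates of the images of $x$ and $y$ under the retraction centred at the chamber $1$. They are therefore within $C$ of $u$ and $v$ respectively.

Suppose that a wall $m$ separates the chamber $1$ from both $\bar x$ and $\bar y$. Since $\bar x$ is the shortest element of $W_J\bar x$, we have $p\notin m$. Thus $p$ lies outside the half-space $\alpha$ bounded by $m$ and containing $\bar x,\bar y$. By convexity, so does one of $u,v$, say $u$. Then $m$ separates $u$ from $\bar x$, and so passes close to $u$. Moreover $\alpha$ contains $\Hull(\bar x,\bar y)$, which passes close to $p$; so $m$ passes close to $p$. These bounds depend only on $C$, and we choose $C'$ larger than both. The hypothesis then gives $p\in[u,v]\subset m$, a contradiction.

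Hence the product $\bar x\inv\bar y=\delta(x,c)\delta(c,y)$ is reduced. So $c$, which contains $p$, lies on a minimal gallery from $x$ to $y$.
\end{proof}

\begin{prop}\label{prop:pivot}
For every $C$ there is $M$ such that, if $\hd(x,y)\geq M$, the hulls passing within $C$ of both $x$ and $y$ have a common point.
\end{prop}

\begin{proof}
Join $x$ to $y$ by a geodesic in an apartment $A$. For a subpath $I$, let $T(I)$ be the set of walls of $A$ passing within $C_0$ of every vertex of $I$. This set grows when $I$ shrinks. For $I$ long, it generates a finite group and has at most $N_0$ elements, by Lemma~\ref{lem:long}. Passing at most $N_0$ times to a subpath at least one tenth as long, we find $I$ such that $T(I')=T(I)$ for every subpath $I'\subset I$ of length at least $|I|/10$. By taking $M$ large, we make $I$ as long as we wish.

By Lemma~\ref{lem:fix}, the group $\langle T(I)\rangle$ fixes points $u,v$ uniformly close to the two ends of $I$. So every wall in $T(I)$ contains $[u,v]$. The hulls in the statement pass within some $C_1$ of $u$ and $v$, where $C_1$ depends only on $C$. Let $C'$ be the constant that Lemma~\ref{lem:trap} associates with $C_1$, and let $\sigma\subset[u,v]$ be a short segment close to the midpoint of $I$. If $I$ is long compared with $C'$, a wall passing within $C'$ of $\sigma$ and of $u$ or $v$ belongs to $T(I')$ for some $I'$ as above, hence to $T(I)$. By Lemma~\ref{lem:trap}, all our hulls contain $\sigma$.
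\end{proof}

\begin{cor}\label{cor:pivot}
Let $H$ be a group acting on $X$.
\begin{itemize}
\item[(i)] If $H$ fixes a point $\xi\in\bd\hX$, then it fixes a point of $\bd X$.
\item[(ii)] If $H$ has bounded orbits in $\hX$, there is an $H$-equivariant map assigning to each filling point a non-empty finite set of spherical residues. It is Borel if $X$ has countably many chambers.
\end{itemize}
\end{cor}

\begin{proof}
(i). For a chamber $c$, let $Q(c)$ be the set of points which lie in $\Hull(c,x)$ for all chambers $x$ in some neighbourhood of $\xi$. It is convex, and closed because it is a subcomplex. Given finitely many chambers $c_i$, there are two chambers, as far apart as we like, such that each $\Hull(c_i,x)$ with $x$ near $\xi$ passes uniformly close to both. By Proposition~\ref{prop:pivot}, the sets $Q(c_i)$ have a common point. On the other hand, a given point does not belong to $Q(c)$ when $c$ is close enough to $\xi$. Theorem~\ref{thm:CL} applies to the finite intersections of the sets $Q(c)$.

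(ii). Let $Z$ be an orbit of chambers. For $\eta$ filling, let $U(\eta)$ be the set of chambers at $\hd$-distance at least $t$ from $Z$ which meet a ray to $\eta$ issuing from the centre of a chamber of $Z$. All these rays converge to $\hat\eta$. If $t$ is large in terms of the $\hd$-diameter of $Z$, Proposition~\ref{prop:pivot} shows that
\[
\bigcap_{z\in Z,\ x\in U(\eta)}\Hull(z,x)
\]
is non-empty. It is a finite subcomplex, and we assign to $\eta$ its set of vertices, which are spherical residues. The condition that a given chamber meets the ray from a given point to $\eta$ is closed in $\eta$. This gives the last assertion.
\end{proof}

\subsection{Existence of loxodromic elements}

\begin{lem}\label{lem:env}
Let $\cF$ be a set of residues which contains a proper residue, contains no spherical residue, and is closed under the operation $(\cR,\cR')\mapsto\proj_\cR(\cR')$. Let $\cR\in\cF$ have least rank, and let $I$ be the union of the non-spherical components of its type. Then the residue $\Env(\cF)$ of type $I\cup I^\perp$ containing $\cR$ is proper and independent of the choice of $\cR$.
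\end{lem}

\begin{proof}
It is proper because $\emptyset\neq I\neq S$. If $\cR'\in\cF$ also has least rank, then $\cR$ and $\cR'$ project onto one another. In an apartment meeting both, they therefore have the same stabilizer. So for chambers $c\in\cR$ and $c'\in\cR'$ of that apartment, $w=\delta(c,c')$ satisfies $w\inv W_Iw=W_{I'}$, where $I'$ is defined from $\cR'$ as $I$ is from $\cR$. Hence $I'=I$ and $w\in W_{I\cup I^\perp}$.
\end{proof}

The lemma applies to the set $\cF(\eta)$ of residues whose boundary contains a given non-filling point $\eta$. This set is closed under projections: if a chamber $x'\in\cR'$ is at bounded gallery distance from $\cR$, then it is at bounded distance from $\proj_\cR(x')$.

\begin{thm}\label{thm:bounded}
A group $G$ acting on $X$ with bounded orbits in $\hX$ stabilizes a proper residue.
\end{thm}

\begin{proof}
For a countable subgroup $H<G$, let $\cF(H)$ be the set of residues with finite $H$-orbit. It is closed under projections. We claim that it contains a proper residue.

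Starting from one chamber, and repeatedly adding $H$-translates and the chambers whose existence the building axioms require, we obtain a countable invariant sub-building of type $(W,S)$. So, to prove the claim, we may assume that $X$ has countably many chambers. We may also assume that $H$ fixes no point of $X$. Theorem~\ref{thm:BDL} then gives a stationary measure on $\bd X$. Send a non-filling point $\eta$ to $\{\Env(\cF(\eta))\}$, and a filling point to the set given by Corollary~\ref{cor:pivot}(ii). This is an equivariant Borel map from $\bd X$ to the countable set of non-empty finite sets of proper residues. The image measure is stationary, so its atoms of maximal mass form a finite invariant set. The claim follows.

If every $\cF(H)$ contains a spherical residue, then every countable subgroup has bounded orbits in $X$. Hence so does $G$, which therefore stabilizes a spherical residue. Otherwise, among the countable subgroups $H$ for which $\cF(H)$ contains no spherical residue, choose one maximizing the least rank of a member of $\cF(H)$. For every countable $H'\supset H$ we have $\cF(H')\subset\cF(H)$, and the least ranks agree. So $\Env(\cF(H))=\Env(\cF(H'))$ is $H'$-invariant. As $H'$ is arbitrary, this residue is $G$-invariant.
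\end{proof}

\begin{cor}\label{cor:conj}
If $G$ stabilizes no proper residue and fixes no point of $\bd X$, then it fixes no point of $\bd\hX$ and contains a loxodromic element. Every loxodromic element is contracting on $X$.
\end{cor}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:pivot}(i) and Theorem~\ref{thm:bounded}. A loxodromic element is hyperbolic on $X$ and stabilizes no proper residue, so it is contracting by \cite[Theorem~5.1]{CF}.
\end{proof}

\subsection{Central lines}

Let $w\in W$ be loxodromic on $\hS$. It lies in no proper parabolic subgroup, so its axes bound no flat half-plane \cite[Proposition~4.5]{CF}. The lines of $\Sigma$ parallel to these axes therefore fill a subspace $\RR\times Y$ with $Y$ bounded. We call the line through the circumcentre of $Y$ \textbf{central}. Parallel central lines of $\Sigma$ are equal. A central line is invariant under every element of $W$ preserving its pair of endpoints.

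A line of $X$ is \textbf{central} if it is central in one apartment containing it, and hence, by (B2), in all of them. Its \textbf{type} is the corresponding $W$-orbit of lines of $\Sigma$. Central lines are quasi-geodesics in $\hX$, with constants depending only on the type. We parametrize them by arclength.

\begin{lem}\label{lem:central}
Let $L,L'$ be central lines and let $C\geq0$. There is $R$, depending only on $C$ and on the two types, such that the following hold whenever $t-s>2R$.
\begin{itemize}
\item[(i)] If a wall of an apartment containing $L$ passes within $C$ of $L(s)$ and $L(t)$, then it contains $L$.
\item[(ii)] If a hull passes within $C$ of $L(s)$ and $L(t)$, then it contains $L[s+R,t-R]$.
\item[(iii)] If $L'$ passes within $C$ of $L(s)$ and $L(t)$, then it contains $L[s+R,t-R]$ and has the same type as $L$. If moreover $L$ and $L'$ lie in a common apartment, then $L=L'$.
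\end{itemize}
Furthermore, every loxodromic automorphism $g$ has a central axis $L_g$.
\end{lem}

\begin{proof}
Let $A\supset L$ be an apartment and let $w\in W_A$ translate $L$.

(i). Let $m$ be the wall. For $R$ large, the walls $m,wm,\dots,w^{N_0}m$ all pass at bounded distance from two far apart points of $L$. By Lemma~\ref{lem:long}, $w^jm=m$ for some $j\geq1$. The reflection in $m$ commutes with $w^j$, so it fixes both endpoints of $L$. It therefore preserves $L$ and acts on it as a translation of finite order, that is, trivially.

(ii). Apply Lemma~\ref{lem:trap} with $u=L(s)$ and $v=L(t)$. Its hypothesis holds by (i).

(iii). Let $A'\supset L'$ be an apartment. Fix a constant $R_1$ large enough for (ii) to apply below. If $\tau\in[s,t]$ is not too close to $s$ or $t$, then $L'$ passes close to the two points $L(\tau\pm R_1)$. It does so at points whose $d$-distance is bounded, because $L'$ is a quasi-geodesic. By (ii), $L(\tau)$ lies in the hull of two chambers of $A'$ containing these points. Thus, for $R$ large, the segment $L[s+R/2,t-R/2]$ lies in $A'$, at $d$-distance from $L'$ bounded independently of $R$.

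By (B2), this segment extends to a central line $L''\subset A'$ of the same type as $L$, and we may take $L''=L$ if $A=A'$. Let $w',w''\in W_{A'}$ generate the translations along $L'$ and $L''$. The action of $W_{A'}$ is proper and cocompact. So, for $R$ large, two of the elements $(w')^{-j}(w'')^{i}$ obtained by comparing nearby orbit points coincide. Then $w'$ and $w''$ have a common non-trivial power, so $L'$ and $L''$ are parallel, and hence equal.

Finally, by (B3) and (B2), an axis of $g$ lies in an apartment $A$ and is an axis of a loxodromic element of $W_A$. Let $L$ be the central line of $A$ parallel to it. Then $gL$ is central and parallel to $L$, so $gL=L$ by (iii).
\end{proof}

\section{Quasi-morphisms and bounded cocycles}\label{sec:proof}

\subsection{Groups with inequivalent loxodromic elements}

\begin{prop}\label{prop:extend}
If $G$ contains two independent inequivalent loxodromic elements, then assertion (3) of Theorem~\ref{thm:main} holds. The extended cocycles can be chosen to depend only on the images of their arguments under the orbit map of a chamber.
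\end{prop}

\begin{proof}
We verify the hypotheses of Theorem~\ref{thm:appendix}, with $Y$ the set of chambers.

Take $f_1,\dots,f_{2r}$ from Proposition~\ref{prop:BF}, and let $L_i$ be the central axis of $f_i$, oriented by $f_i$. The inequivalence of these elements says:
\begin{itemize}
\item[($*$)] if a $G$-translate of $L_i$ and a $G$-translate of $L_j$ stay within a given distance of one another in $\hX$ for long enough, then $i=j$ and they run in the same direction.
\end{itemize}
In particular the $f_i$ are pairwise independent. Fix a chamber $o$. We shall choose constants $R_0\ll R\ll N$, in this order. In this proof, \emph{bounded} means bounded independently of $R$ and $N$, and distances are measured in $\hX$.

Put $a_j=f_{2j-1}^Nf_{2j}^N$ for $1\leq j\leq r$. A reduced word $f$ in the $a_j$ is a product of \emph{syllables} $f_i^{\pm N}$, and consecutive syllables have different indices $i$. It defines a broken path from $o$ to $fo$ whose pieces follow translates of the $L_i$. The Gromov products at its corners are bounded. So, for $N$ large, this path is at bounded Hausdorff distance from a geodesic, and the $a_j$ freely generate a subgroup $F$. By Lemma~\ref{lem:central}(ii) we can fix $R_0$, independently of $f$ and $N$, so that $\Hull(o,fo)$ contains each piece except for its two end portions of length $R_0$.

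Let $\mu_j$ be the pair of oriented segments
\[
\mu_j=\big(L_{2j-1}[-R,-R_0],\ L_{2j}[R_0,R]\big).
\]
A \textbf{marker} is a $G$-translate of some $\mu_j$. We give it the label $a_j$, and denote by $\cM$ the set of markers. The two segments of a marker, together with the bounded gap between them, form a quasi-geodesic with bounded constants. We call the gap the \emph{centre} of the marker.

A marker \textbf{occurs} in $(x,y)$ if both its segments lie in $\Hull(x,y)$. It then runs at bounded distance along a geodesic from $x$ to $y$, either forwards or backwards. The values of $\hd(x,\cdot)$ on its segments fill, up to bounded error, two long adjacent intervals.

\smallskip\noindent\emph{Step 1. Distinct markers occurring in $(x,y)$ have bounded overlap along the geodesic.}

Let $\mu,\mu'$ have a large overlap. By ($*$), they have the same label and direction, and the first segment of either has bounded overlap with the second segment of the other. Comparing the four intervals, we see that the centres are at bounded distance.

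Write $\mu=(\sigma_1,\sigma_2)$ and $\mu'=g\mu$, and choose an apartment $A\supset\Hull(x,y)$. By (B2), some $w\in W_A$ agrees with $g$ on $\sigma_1\cup\sigma_2$, and each $\sigma_i$ extends to a central line $\ell_i$ of $A$. By Lemma~\ref{lem:central}(iii) we have $w\ell_i=\ell_i$, and $w$ translates $\ell_i$ by a bounded amount. If $w$ is elliptic, these translations are trivial and $\mu'=\mu$.

Otherwise $\ell_1$ and $\ell_2$ are parallel, hence equal. Then $g$ agrees with $w$ on the segment spanned by $\sigma_1\cup\sigma_2$, and shifts it along itself by a bounded non-zero amount. Some power of $g$ therefore carries all but a bounded part of one $\sigma_i$ into the other. This contradicts ($*$).

\smallskip
The markers occurring in $(x,y)$ are thus linearly ordered. Let $\theta(x,y)$ be the word which lists them in order, with exponent $1$ or $-1$ according to their direction. The map $\theta$ is equivariant, satisfies $\theta(y,x)=\theta(x,y)\inv$, and has property (A1).

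\smallskip\noindent\emph{Step 2. Suppose that $\Hull(x',y')$ passes at bounded distance from two vertices of a geodesic from $x$ to $y$. Then all but boundedly many of the markers of $\theta(x,y)$ lying between these vertices occur in $(x',y')$.}

Let $\mu^1,\dots,\mu^n$ be these markers, in order. The hull of $x',y'$ passes at bounded distance from all their points. By Lemma~\ref{lem:central}(ii), it contains a point $p$ of $\mu^1$ and a point $q$ of $\mu^n$.

Suppose that $\mu^i$ does not occur in $(x',y')$, where $3\leq i\leq n-2$. Let $A\supset\Hull(x,y)$ be an apartment. By (B1), some half-space $\alpha$ of $A$ contains $p$ and $q$ but misses a point $z$ of $\mu^i$. Since $z\in\Hull(x,y)$, the opposite half-space contains $x$ or $y$; say it contains $y$. Then it contains a segment from $z$ to $y$, while $\alpha$ contains $[p,q]$. Both segments pass at bounded distance from every point of $\mu^{i+1},\dots,\mu^{n-1}$, and hence so does the wall $m$ of $\alpha$. By Lemma~\ref{lem:central}(i), applied to the central lines of $A$ extending their segments, $m$ contains these markers.

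So $m$ contains $\mu^{n-1}$, and $i$ is the largest index less than $n$ such that $\mu^i\not\subset m$. At most $N_0$ walls contain a given point, so at most $N_0$ indices $i$ arise in this way. The same holds with $x$ in place of $y$.

\smallskip\noindent\emph{Step 3. Properties (A2) and (A3).}

Consider the first and the last marker of $\theta(x,y)$ which also occur in $(x',y')$. Between these two, the geodesics from $x$ to $y$ and from $x'$ to $y'$ run at bounded distance from each other. So the common markers have the same order and signs in $\theta(x,y)$ as in $\theta(x',y')$ or in its inverse. By Step~2, each of the two words has only boundedly many other markers in this stretch. This is (A2).

A geodesic triangle is at bounded distance from a tripod. Only boundedly many markers of its three sides come close to the branch point. Apply Step~2 to each leg. Apart from boundedly many exceptions, a marker occurring on one side of the triangle then occurs on exactly one other side, and has opposite exponents in $\theta(x,y)\theta(y,z)\theta(z,x)$. This is (A3).

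\smallskip\noindent\emph{Step 4. Property (A4).}

Attach the marker $ff_{2j-1}^N\mu_j$ to the edge from $f$ to $fa_j$ of the Cayley tree of $F$. Its centre lies at the corner between the two syllables of that edge. By the choice of $R_0$, and since $N\gg R$, the markers attached to the edges between $f$ and $f'$ all occur in $(fo,f'o)$.

Conversely, let $\mu$ occur in $(fo,f'o)$ and have label $a_j$. Exchanging $f$ and $f'$ if necessary, we assume that it runs forwards. The pieces of the broken path are much longer than $\mu$. By ($*$), the first segment of $\mu$ has a long overlap with a syllable $f_{2j-1}^N$, and the second with the next syllable, which is $f_{2j}^N$. So $\mu$ has a long overlap with the marker attached to this edge, and is equal to it by Step~1.

Thus $\theta(fo,f'o)$ is the word read along the Cayley tree from $f$ to $f'$. This gives (A4), with $\lambda$ the homomorphism defined by the labels.

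\smallskip
Theorem~\ref{thm:appendix} now extends the bounded cocycles of $F$. It also extends a homogeneous quasi-morphism $\varphi$ to the quasi-morphism $g\mapsto\varphi(\lambda\theta(o,go))$. This extension is tame, because the length of $\theta(x,y)$ is bounded in terms of $\hd(x,y)$. Its homogenization is still tame and still extends $\varphi$.
\end{proof}

\subsection{Groups whose loxodromic elements are all equivalent}

\begin{prop}\label{prop:cartan}
Suppose that $G$ fixes no point of $\bd\hX$ and contains a loxodromic element $a$, and that all its loxodromic elements are equivalent. Then $G=\bigcup_{n\geq0}Ka^nK$ for some bounded set $K$, and the orbits of $G$ in $X$ are quasi-isometric to a tree.
\end{prop}

\begin{proof}
Put $L=L_a$ and $p=L(0)$. Let $h\in G$ be loxodromic. By Lemma~\ref{lem:central}(iii) and the relations $h^{\pm1}\sim a$, the line $L_h$ has the same type as $L$. For the same reason, every segment of $L_h$, with either orientation, is carried by some element of $G$ to a positively oriented segment of $L$.

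Let $g\in G$; the bounds below do not depend on $g$. Choose an endpoint $\zeta\in\bd\hX$ of $L$ such that the Gromov product $(g\inv p\,|\,\zeta)_p$ is bounded. Then choose an endpoint $\zeta'$ of $L$ such that $(g\zeta\,|\,\zeta')_p$ is bounded. There is a loxodromic $h\in G$ whose fixed points are as close as we like to $\zeta'$ and $g\zeta$. (If $G$ preserves the endpoints of $L$, take $h=a$.) The line $L_h$ then follows, at bounded $\hd$-distance, a long segment of $L$ starting at $p$ and a long segment of $gL$ starting at $gp$.

By Lemma~\ref{lem:central}(iii), $L_h$ contains points at bounded $d$-distance from $p$ and from $gp$. Carry the segment between them into $L$, and adjust by a power of $a$. We obtain $g'\in G$ and $n\geq0$ such that
\[
d(g'p,p)\leq D\qquad\text{and}\qquad d(g'gp,a^np)\leq D,
\]
with $D$ independent of $g$. Hence $g\in Ka^nK$, where $K=\{b\in G : d(bp,p)\leq D\}$.

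Consequently any two points of $Gp$ are joined, up to a bounded error for $d$, by a segment of a translate of $L$. So $d$ and $\hd$ are quasi-isometric on $Gp$, and $Gp$ is quasi-isometric to the graph joining its points at distance at most some large constant. We check Manning's bottleneck criterion \cite[Theorem~4.6]{Manning} for this graph.

Let $z_0,\dots,z_n$ be a path in it, and let $q\in Gp$ be close to a geodesic from $z_0$ to $z_n$. Let $\sigma_i$ be a segment as above from $q$ to $z_i$. Suppose that all the $z_i$ are very far from $q$. Choose $q'\in\sigma_0$ far from $q$, but much closer to $q$ than any $z_i$ is. The ends of $\sigma_i$ are at bounded distance from those of $\sigma_{i+1}$, so Lemma~\ref{lem:central}(iii) shows by induction that $q'\in\sigma_i$ for all $i$. But $q'\in\sigma_0\cap\sigma_n$ forces $(z_0\,|\,z_n)_q$ to be large, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

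\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (1) fails. By Corollary~\ref{cor:conj}, $G$ fixes no point of $\bd\hX$ and contains a loxodromic element $a$, which is contracting. If $G$ preserves the pair of fixed points of $a$, then it preserves $L_a$ by Lemma~\ref{lem:central}(iii), and some element reverses this line. All loxodromic elements are then equivalent. Otherwise $G$ contains independent loxodromic elements, and any inequivalent pair can be made independent by conjugating one of its members. So Proposition~\ref{prop:extend} or Proposition~\ref{prop:cartan} applies. Hence (3) holds, or (2) holds and the orbits are quasi-isometric to a tree.

Let now $\varphi$ be a tame homogeneous quasi-morphism. It vanishes on elliptic elements.

Assume (2). For each $n \geq 0$ we have $a^{-n}\in Ka^mK$ for some $m\geq0$, so $(n+m)\varphi(a)$ is bounded independently of $n$. Therefore $\varphi(a)=0$. Then $\varphi$ is bounded, and so $\varphi=0$.

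Assume (1), and let $\eta$ be the fixed point. It is filling, since otherwise $G$ would stabilize $\Env(\cF(\eta))$. An element which is not loxodromic generates a group with bounded orbits in $\hX$, so it is elliptic on $X$ by Corollary~\ref{cor:pivot}(ii). If there is no loxodromic element, then $\varphi=0$. Otherwise some central axis $L$ has $\hat\eta$ as an endpoint. By Lemma~\ref{lem:central}(iii), each $g\in G$ translates a subray of $L$ pointing to $\hat\eta$ along $L$, by some amount $\beta(g)$. The map $\beta:G\to\RR$ is a homomorphism whose kernel consists of elliptic elements. So $\varphi$ factors through the abelian group $\beta(G)$ \cite[Lemma~A.2]{CF}, and is a homomorphism.

It follows that (3) excludes (1) and (2). If both (1) and (2) held, the fixed point would be an endpoint of an axis of the contracting element $a$. Its Busemann character would then be a non-zero tame homomorphism, which (2) forbids.

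Finally, in case (3), the spaces $\QH(G)$ and $\Hb^n(G)$ map onto those of free groups $F_r$ of every finite rank $r \geq 2$. We know that $\QH(F_2)$ is infinite-dimensional, and that $\Hb^n(F_r)\neq0$ for some $r$. The retractions of $F_{mr}$ onto $m$ free factors of rank $r$ show that $\Hb^n(F_{mr})$ has dimension at least $m$. Hence $\Hb^n(G)$ is infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
The group $W$ stabilizes no proper residue of $\Sigma$. It fixes no point of $\bd\Sigma$, because it acts cocompactly and has no non-zero homomorphism to $\RR$. It preserves no line, because it is not virtually cyclic. By Corollary~\ref{cor:conj} and Lemma~\ref{lem:central}, $W$ contains two independent loxodromic elements. Hence it contains infinitely many pairwise independent ones, and it has exponential growth.

Fix a chamber $o$ and put $\Delta=\{\delta(o,go):g\in G\}$. By hypothesis, $W=E\Delta E$ for a finite symmetric set $E$. So $G$ has unbounded orbits in $\hX$ and stabilizes no proper residue. In case (2), $\Delta$ would be contained in $E'\{\delta(o,a^no):n\geq0\}E'$ for a finite set $E'$, and $W$ would have linear growth.

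In case (1), $G$ fixes a filling point $\eta$, and therefore
\[
(go\,|\,\hat\eta)_o+(g\inv o\,|\,\hat\eta)_o\geq\hd(o,go)-C
\]
for some constant $C$ and all $g\in G$. The retraction centred at $o$ takes a ray from the centre of $o$ to $\eta$ to a ray of $\Sigma$ converging to some $\xi\in\bd\hS$. It does not decrease Gromov products at $o$. After enlarging $C$, we get $(w\,|\,\xi)_1+(w\inv\,|\,\xi)_1\geq\hd(1,w)-C$ for all $w\in\Delta$. Given a loxodromic $f\in W$, apply this to elements of $\Delta\cap Ef^nE$ with $n\to\infty$. We find that $f$ fixes a point of the finite set $E\xi$. This is impossible for infinitely many pairwise independent elements $f$. So (3) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
In case (3), the cocycles given by Proposition~\ref{prop:extend} are locally constant. Hence $\Hcb^n(G)$ maps onto $\Hb^n(F)$, and we conclude as above.

In case (2), the totally disconnected group $G$ acts properly on $X$, with orbits quasi-isometric to a tree. It is therefore compactly generated and quasi-isometric to a tree. By \cite[\S3]{KrM}, it acts properly and cocompactly on a locally finite tree $T$. Let $\xi\neq\xi'$ be ends of $T$. The decomposition (2) provides elements of $G$ carrying longer and longer segments of the line from $\xi$ to $\xi'$ into a fixed neighbourhood of the axis of $a$, respecting orientations. After adjustment by powers of $a$, these elements stay in a compact set. Any accumulation point sends $(\xi,\xi')$ to the ordered pair of fixed points of $a$. Thus $G$ is doubly transitive on $\bd T$. The vanishing of $\Hcb^n(G)$ is then a theorem of Bucher and Monod \cite[Theorem~1]{BM}.
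\end{proof}

\appendix
\section{On extending bounded cocycles from a subgroup}

Let a group $G$ act on sets $Y$ and $\cM$, and hence on the free group $\FF$ with basis $\cM$. Let $\theta:Y\times Y\to\FF$ be an equivariant map with $\theta(y,x)=\theta(x,y)\inv$. We regard its values as reduced words. Let $F<G$ be a subgroup and let $o\in Y$. Let $\lambda:\FF\to F$ be a homomorphism which is constant on $G$-orbits and takes finitely many values on $\cM$.

\begin{thm}\label{thm:appendix}
Suppose that there is a constant $\kappa$ such that the following hold.
\begin{itemize}
\item[(A1)] No element of $\cM$ appears twice in a word $\theta(x,y)$.
\item[(A2)] The letters of $\theta(x,y)$ which appear, with either sign, in $\theta(x',y')$ form at most $\kappa$ subwords, each of which is a subword of $\theta(x',y')$ or of its inverse.
\item[(A3)] At most $\kappa$ elements of $\cM$ have non-zero exponent sum in $\theta(x,y)\theta(y,z)\theta(z,x)$.
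\item[(A4)] We have $\theta(x,y)\theta(y,z)=\theta(x,z)$ for $x,y,z\in Fo$, and $\lambda\theta(o,fo)=f$ for $f\in F$.
\end{itemize}
Then, for every homogeneous quasi-morphism $\varphi$ of $F$, the function $g\mapsto\varphi(\lambda\theta(o,go))$ is a quasi-morphism extending $\varphi$. Moreover, every bounded cocycle of degree $n\geq2$ on $F$ extends to a bounded cocycle on $G$ induced by an invariant function on $Y^{n+1}$.
\end{thm}

\begin{proof}
We attach to each tuple a free group of bounded rank, and use the fact that free groups have no homology above degree one. Here \emph{bounded} means bounded in terms of $\kappa$ and the length of the tuple.

Let $\mathbf x=(x_0,\dots,x_n)$, and consider the words $\theta(x_i,x_j)$. Call a letter \emph{exceptional} if it has non-zero exponent sum in one of the products $\theta(x_i,x_j)\theta(x_j,x_l)\theta(x_l,x_i)$. Cut all the words between two consecutive signed letters $\epsilon\epsilon'$ whenever one of these is exceptional, or one of the words contains $\epsilon$ or $\epsilon'$ without containing $\epsilon\epsilon'$. Call the resulting subwords \emph{pieces}. By (A2) and (A3), there are boundedly many pieces. By (A1) and the rule for cutting, two pieces having a letter in common are equal or mutually inverse.

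The pieces, taken up to inversion, therefore form a basis of a subgroup $P(\mathbf x)<\FF$. It has the following properties.
\begin{itemize}
\item Each exceptional letter is a piece, and each $\theta(x_i,x_j)$ is a product of boundedly many pieces.
\item The abelianization of $P(\mathbf x)$ embeds in that of $\FF$.
\item A cut for a face $\bd_i\mathbf x$ is a cut for $\mathbf x$. So each piece of $\bd_i\mathbf x$ is a product of boundedly many pieces of $\mathbf x$.
\item The stabilizer of $\mathbf x$ in $G$ fixes each word $\theta(x_i,x_j)$, hence each of its letters. So it fixes $P(\mathbf x)$ pointwise.
\end{itemize}

For a triple $(x,y,z)$, the product $\theta(x,y)\theta(y,z)\theta(z,x)$ is a word of bounded length in the pieces, in which the non-exceptional pieces have exponent sum zero. It is thus a product of boundedly many commutators and elements of $\cM^{\pm1}$. So $\varphi\circ\lambda$ is uniformly bounded on such products. Together with (A4), this proves the first assertion.

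Let $B_*(P)$ denote the integral bar complex of a group $P$. The \emph{size} of a chain in $B_*(P(\mathbf x))$ is the maximum of its $\ell^1$-norm and of the lengths of its entries as words in the pieces. Let $s(x,y)\in B_1(\FF)$ be the sum of the chains $\pm[\mu]$ over the letters $\mu^{\pm1}$ of $\theta(x,y)$, and put
\[
e(x,y,z)=s(y,z)-s(x,z)+s(x,y).
\]
This chain is supported on exceptional letters and has bounded size. For tuples of any other length, put $e(\mathbf x)=0$.

By induction on $n$, we construct chains $c(\mathbf x)\in B_n(P(\mathbf x))$ of bounded size, depending equivariantly on $\mathbf x$, such that $c(x,y)=[\theta(x,y)]$ and
\begin{equation}\label{eq:chain}
\bd c(\mathbf x)=\sum_{i=0}^n(-1)^ic(\bd_i\mathbf x)-e(\mathbf x)\qquad(n\geq2).
\end{equation}

Call $\mathbf x$ \emph{flat} if $\theta(x_i,x_j)\theta(x_j,x_l)=\theta(x_i,x_l)$ for all $i,j,l$. This property is $G$-invariant and passes to faces. For a flat tuple we put
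\[
c(\mathbf x)=[\theta(x_0,x_1)\,|\cdots|\,\theta(x_{n-1},x_n)],
\]
which satisfies \eqref{eq:chain}.

In general, the right-hand side of \eqref{eq:chain} is a chain of bounded size in $B_{n-1}(P(\mathbf x))$, and we claim that it is a boundary. For $n=2$, its class in the abelianization of $\FF$ vanishes by the definition of $e$, hence so does its class in $H_1(P(\mathbf x))$. For $n\geq3$ it is a cycle by induction; when $n=3$ we use that $\sum_i(-1)^ie(\bd_i\mathbf x)=0$. It is then a boundary because $P(\mathbf x)$ is free.

Up to renaming the basis, there are only finitely many chains of bounded size in free groups of bounded rank. So our boundary has a filling $c(\mathbf x)$ of bounded size. We choose one for a representative of each $G$-orbit of non-flat tuples, and extend equivariantly. This is legitimate because stabilizers fix $P(\mathbf x)$ pointwise.

Now let $\omega$ be a bounded inhomogeneous cocycle of degree $n\geq2$ on $F$, and put
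\[
\tilde\omega(\mathbf x)=\omega(\lambda_*c(\mathbf x))\qquad(\mathbf x\in Y^{n+1}).
\]
This function is bounded and $G$-invariant. It is a cocycle by \eqref{eq:chain} in degree $n+1\geq3$, where the term $e$ is absent. By (A4), tuples in $Fo$ are flat, and
\[
\tilde\omega(f_0o,\dots,f_no)=\omega(f_0\inv f_1,\dots,f_{n-1}\inv f_n)\qquad(f_i\in F).
\]
So $(g_0,\dots,g_n)\mapsto\tilde\omega(g_0o,\dots,g_no)$ is the required extension.
\end{proof}

{\small
\begin{thebibliography}{CCT26b}

\bibitem[AB08]{AB} P.~Abramenko and K.~S. Brown, \emph{Buildings. Theory and applications}, Graduate Texts in Mathematics, vol.~248, Springer, 2008.

\bibitem[BDL16]{BDL} U.~Bader, B.~Duchesne and J.~L\'ecureux, \emph{Furstenberg maps for CAT(0) targets of finite telescopic dimension}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1723--1742.

\bibitem[BF02]{BF} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002), 69--89.

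\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BM16]{BM} M.~Bucher and N.~Monod, \emph{The bounded cohomology of $\mathrm{SL}_2$ over local fields and $S$-integers}, \texttt{arXiv:1609.05013}.

\bibitem[Bow14]{Bowditch} B.~H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014), 269--280.

\bibitem[Bro81]{Brooks} R.~Brooks, \emph{Some remarks on bounded cohomology}, Riemann surfaces and related topics, Ann. of Math. Stud., vol.~97, Princeton Univ. Press, 1981, 53--63.

\bibitem[CCT26a]{CCT1} C.~H. Cashen, M.~Chu and J.~Tao, \emph{Hyperbolic models and stability recognition for Coxeter groups}, \texttt{arXiv:2608.17036}.

\bibitem[CCT26b]{CCT2} C.~H. Cashen, M.~Chu and J.~Tao, \emph{Hierarchical hyperbolicity of Coxeter groups}, \texttt{arXiv:2611.17426}.

\bibitem[CF10]{CF} P.-E. Caprace and K.~Fujiwara, \emph{Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups}, Geom. Funct. Anal. \textbf{19} (2010), 1296--1319; \texttt{arXiv:0809.0470}.

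\bibitem[CH09]{CH} P.-E. Caprace and F.~Haglund, \emph{On geometric flats in the CAT(0) realization of Coxeter groups and Tits buildings}, Canad. J. Math. \textbf{61} (2009), 740--761.

\bibitem[CH15]{CHume} P.-E. Caprace and D.~Hume, \emph{Orthogonal forms of Kac--Moody groups are acylindrically hyperbolic}, Ann. Inst. Fourier \textbf{65} (2015); \texttt{arXiv:1408.6117}.

\bibitem[CL10]{CL} P.-E. Caprace and A.~Lytchak, \emph{At infinity of finite-dimensional CAT(0) spaces}, Math. Ann. \textbf{346} (2010), 1--21.

\bibitem[CM13]{CM} P.-E. Caprace and T.~Marquis, \emph{Open subgroups of locally compact Kac--Moody groups}, Math. Z. \textbf{274} (2013), 291--313; \texttt{arXiv:1108.4934}.

\bibitem[CS11]{CS} P.-E. Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891.

\bibitem[Dav98]{Davis} M.~W. Davis, \emph{Buildings are CAT(0)}, Geometry and cohomology in group theory, Cambridge Univ. Press, 1998, 108--123.

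\bibitem[Deo82]{Deodhar} V.~V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra \textbf{10} (1982), 611--630.

\bibitem[DSU17]{DSU} T.~Das, D.~Simmons and M.~Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, Math. Surveys Monogr., vol.~218, Amer. Math. Soc., 2017.

\bibitem[FPS15]{FPS} R.~Frigerio, M.~B. Pozzetti and A.~Sisto, \emph{Extending higher-dimensional quasi-cocycles}, J. Topol. \textbf{8} (2015), 1123--1155.

\bibitem[Hor16]{Horbez} C.~Horbez, \emph{A short proof of Handel and Mosher's alternative for subgroups of $\mathrm{Out}(F_N)$}, Groups Geom. Dyn. \textbf{10} (2016), 709--721.

\bibitem[IPS14]{IPS} A.~Iozzi, C.~Pagliantini and A.~Sisto, \emph{Characterising actions on trees yielding non-trivial quasimorphisms}, \texttt{arXiv:1411.7852}.

\bibitem[JDP26]{Johnson} \emph{Johnson's dimension problem, bounded cohomology of free groups, and a convex splitting}, preprint, \texttt{arXiv:2612.34396}, 2026.

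\bibitem[KM96]{KM} V.~A. Kaimanovich and H.~Masur, \emph{The Poisson boundary of the mapping class group}, Invent. Math. \textbf{125} (1996), 221--264.

\bibitem[Kra09]{Krammer} D.~Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. \textbf{3} (2009), 71--171.

\bibitem[KrM08]{KrM} B.~Kr\"on and R.~G. M\"oller, \emph{Analogues of Cayley graphs for topological groups}, Math. Z. \textbf{258} (2008), 637--675.

\bibitem[Man05]{Manning} J.~F. Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9} (2005), 1147--1185.

\bibitem[NR03]{NR} G.~A. Niblo and L.~D. Reeves, \emph{Coxeter groups act on CAT(0) cube complexes}, J. Group Theory \textbf{6} (2003), 399--413.

\bibitem[Som97]{Soma} T.~Soma, \emph{Bounded cohomology and topologically tame Kleinian groups}, Duke Math. J. \textbf{88} (1997), 357--370.

\end{thebibliography}
}
\end{document}
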